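# Three-dimensional modular invariant rings of p-groups are complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of characteristic $p$ and let $G\subset GL_3(k)$ have order $p^r$. We prove that $k[x,y,z]^G$ is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$, generated in degrees at most $|G|$. Campbell, Shank and Wehlau conjectured the first two assertions for elementary abelian $G$. We also prove the remaining case of their conjecture on the generic representation, and give closed formulas for its generators.

## 1. Introduction

Let $k$ be any field of characteristic $p>0$. Let $S=k[x,y,z]$, with the graded reverse lexicographic order $x<y<z$. After a change of basis, the elements $\sigma$ of a finite $p$-group $G\subset GL_3(k)$ act by
$$\sigma x=x,\qquad \sigma y=y+a_\sigma x,\qquad \sigma z=z+b_\sigma y+c_\sigma x. \tag{1.1}$$
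A *SAGBI basis* of $S^G$ is a set of invariants whose leading monomials generate the monoid of leading monomials of $S^G$. Such a set generates $S^G$.

For odd $p$, an important family consists of the representations of $(\mathbb Z/p)^r=\langle\sigma_1,\dots,\sigma_r\rangle$ given by
$$\sigma_jx=x,\qquad \sigma_jy=y+\alpha_jx,\qquad \sigma_jz=z+2\alpha_jy+(\alpha_j^2+\gamma_j)x. \tag{1.2}$$
The representation is *generic* if the $\alpha_j,\gamma_j$ are algebraically independent over $\mathbb F_p$. Put $t=\lceil r/2\rceil$ and
$$d_0^*=p^t,\qquad d_j^*=p^{r-t+j-1}+2p^{t-j}\quad(1\le j\le t), \tag{1.3}$$
except that $d_1^*=2p^{t-1}$ when $r$ is odd. Campbell, Shank and Wehlau [CSW] made two conjectures.

**Conjecture A.** The invariant ring of every three-dimensional modular representation of $(\mathbb Z/p)^r$ is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$.

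**Conjecture B.** For the generic representation, the invariant ring is a complete intersection of embedding dimension $t+3$. It has a SAGBI basis consisting of $x$, the orbit product of $z$, and invariants with leading monomials $y^{d_0^*},\dots,y^{d_t^*}$. The relations come from subducting $t$ specified binomials.

### Previous results

For a $p$-group in dimension three, $S^G$ is Cohen–Macaulay [ES] and factorial [B], hence Gorenstein. Neusel [N] proved the complete intersection property for cyclic $p$-groups with fixed space of codimension two, and treated some other abelian groups.

Conjecture A was proved in [CSW] for $r\le3$, for symmetric squares, and for representations of socle length at most two. Pierron and Shank [PS] proved both conjectures for $r=4$. Herzog and Trivedi [HT] proved Conjecture B except when $p=3$ and $r$ is even. To my knowledge, Conjecture A was open for every odd $p$ and every $r\ge5$.

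### New results

**Theorem 1.** *Let $G\subset GL_3(k)$ be any group of order $p^r$, written as in (1.1). There are an integer $s$ with $0\le s\le\lceil r/2\rceil$ and homogeneous invariants $\hat u_0,\dots,\hat u_{s+1}$ with the following properties.*

1. *The elements $x,\hat u_0,\dots,\hat u_{s+1}$ form a SAGBI basis of $S^G$, with leading monomials of the form $x,y^{d_0},\dots,y^{d_s},z^N$.*
2. *Their ideal of relations is generated by $s$ elements. Hence $S^G$ is a complete intersection of embedding dimension at most $\lceil r/2\rceil+3$.*
3. *All these generators have degree at most $|G|$.*
4. *If $p$ is odd, they form a minimal generating set.*

This proves Conjecture A and extends it to all $p$-groups, abelian or not. The dimension cannot be increased. For every $p$, the cyclic group generated by a unipotent Jordan block of size four has an invariant ring of depth three [ES], which is therefore not a complete intersection.

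For the representation (1.2), let $\Delta_m$ be the determinant of the $r\times r$ matrix with rows
$$(\alpha_1^{p^i},\dots,\alpha_r^{p^i})\quad(0\le i<r-m),\qquad (\gamma_1^{p^i},\dots,\gamma_r^{p^i})\quad(0\le i<m).$$

**Theorem 2.** *Let $p$ be odd and $r\ge1$. Suppose that $\Delta_m\neq0$ for $0\le m\le\lfloor r/2\rfloor$. Then the invariant ring of (1.2) has embedding dimension exactly $t+3$. It has a SAGBI basis consisting of $x$, the orbit product of $z$, and invariants with leading monomials $y^{d_0^*},\dots,y^{d_t^*}$. Conjecture B holds for all odd $p$ and all $r$.*

Thus the embedding dimension bound in Theorem 1 is sharp for every odd $p$ and every $r$. Theorem 2 covers the case $p=3$ left open in [HT]. It also replaces genericity by explicit determinantal conditions and gives the higher generators as resultants.

### Method and credit

The starting point is the idea of Campbell, Chuai, Shank and Wehlau [CCSW, §§2–3]. They encode a finite subgroup of a field by its additive polynomial, whose coefficients are Dickson invariants, and compute such polynomials in stages. We apply this in two stages over different fields: first to a subgroup of $k(y)$, then to a subgroup of $k$. At $x=1$ this gives two generators whose Jacobian is a product of two top Dickson invariants, and so is nonzero. For related results on localised invariant rings, see [CC].

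From these generators we build a chain of key polynomials in the manner of MacLane [Mac] and Abhyankar–Moh [AM]. Mondal [Mo] used such chains to describe compactifications of $\mathbb C^2$, and the relevant semigroups occur in [HT] for the generic representation. In characteristic $p$ the construction can require negative powers of a generator [ML]. Lemma 4.1 shows that a nonzero Jacobian prevents this, and the same inequality bounds the length of the chain.

That lemma is in the spirit of the Shestakov–Umirbaev inequality [SU] and the Jacobian formula of Favre–Jonsson [FJ]. Kuroda [K] has recently proved an inequality of Shestakov–Umirbaev type in positive characteristic. We prove what we need directly.

**Conventions.** We mostly work in $k[y,z]$, obtained by setting $x=1$. Monomials are ordered first by total degree and then by the exponent of $z$. We write $\mathrm{LM}$ for the leading monomial and $\deg$ for total degree. Call $u$ *$y$-monic of degree $d$* if
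$$u=y^d+(\text{terms of degree}<d).$$
Equivalently, the leading term of $u$ is $y^d$. Finally, $J(u,v)=u_yv_z-u_zv_y$.

## 2. Two additive polynomials

Let $B$ be a domain of characteristic $p$ and $W\subset B$ a finite additive subgroup. As in [CCSW], the polynomial
$$F_W(T)=\prod_{w\in W}(T-w)$$
is additive, that is, a linear combination of the powers $T^{p^i}$. Its derivative is the top Dickson invariant
$$D_W=\prod_{w\in W\setminus\{0\}}(-w)\neq0.$$

If $W$ acts on $B[T]$ by translation, then
$$B[T]^W=B[F_W(T)]. \tag{2.1}$$
Indeed, expand an invariant in powers of $F_W$, with coefficients of degree less than $|W|$. By uniqueness each coefficient is invariant. It then takes one value at all $|W|$ points of $W$, so it is constant.

**Proposition 2.1.** *Let $G$ be as in (1.1). Put*
$$E=\{a_\sigma:\sigma\in G\},\qquad H=\{\sigma:a_\sigma=0\},\qquad W=\{b_\sigma y+c_\sigma:\sigma\in H\}.$$
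*Then $k[y,z]^G=k[f,g]$ for $f=F_E(y)$ and some $g$ with $J(f,g)=D_ED_W\ne0$.*

*Proof.* The map $\sigma\mapsto a_\sigma$ is a homomorphism. So $H$ is normal and $G/H\cong E$. The group $H$ fixes $y$ and translates $z$ by the additive group $W\subset k[y]$. By (2.1),
$$k[y,z]^H=k[y,h],\qquad h=F_W(z).$$
For $\sigma\in G$, the difference $\sigma h-h$ is $H$-invariant and has $z$-degree less than $|W|$. It therefore lies in $k[y]$.

Put $\theta=F_E(y)/(D_Ey)\in k[y]$. Then
$$\sum_{a\in E}\theta(y+a)=\frac1{D_E}\sum_{a\in E}\frac{F_E(y)}{y+a}=\frac{F_E'(y)}{D_E}=1.$$
Hence the $G$-invariant $g=\sum_{\sigma\in G/H}\sigma(\theta h)$ lies in $h+k[y]$, and $k[y,z]^H=k[y,g]$. Applying (2.1) over $k[g]$ gives $k[y,z]^G=k[f,g]$. Finally, $J(f,g)=f_yh_z=D_ED_W$. ∎

## 3. Telescopic sequences

For positive integers $d_0,\dots,d_i$, define
$$e_j=\gcd(d_0,\dots,d_j),\qquad n_j=e_{j-1}/e_j\quad(j\ge1),$$
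$$\Gamma_j=\mathbb Nd_0+\dots+\mathbb Nd_j,\qquad \kappa_j=-d_0+\sum_{l=1}^j(n_l-1)d_l,$$
where $0\in\mathbb N$. Call the sequence *telescopic* if $n_j\ge2$ and $n_jd_j\in\Gamma_{j-1}$ for $1\le j\le i$. The next lemma is standard.

**Lemma 3.1.** *Let $d_0,\dots,d_i$ be telescopic and let $m\in e_i\mathbb Z$.*

*(a) There is a unique expression $m=\sum a_jd_j$ with $a_j\in\mathbb Z$ and $0\le a_j<n_j$ for $j\ge1$. Moreover, $m\in\Gamma_i$ if and only if $a_0\ge0$.*

*(b) Exactly one of $m$ and $\kappa_i-m$ lies in $\Gamma_i$. In particular, $\kappa_i\notin\Gamma_i$, and $m\in\Gamma_i$ whenever $m>\kappa_i$.*

*Proof.* The class of $d_j$ generates $e_j\mathbb Z/e_{j-1}\mathbb Z$, which has order $n_j$. This determines $a_i,a_{i-1},\dots,a_0$ in turn.

If $m\in\Gamma_i$, start from any nonnegative expression. Reduce its coefficients in the order $j=i,\dots,1$, using $n_jd_j\in\Gamma_{j-1}$. All coefficients stay nonnegative, which proves (a).

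The expression for $\kappa_i-m$ has coefficients $-1-a_0$ and $n_j-1-a_j$. This proves (b). ∎

We call the expression in (a) the *normal form* of $m$.

## 4. The Jacobian inequality and key polynomials

Given a telescopic sequence, assign weight $d_j$ to a variable $U_j$. We consider polynomials $Q_j\in k[U_0,\dots,U_j]$ of the form
$$Q_j=U_j^{n_j}-\prod_{l<j}U_l^{a_{jl}}+(\text{terms of weight}<n_jd_j),\qquad \sum_{l<j}a_{jl}d_l=n_jd_j. \tag{4.1}$$

**Lemma 4.1.** *Let $d_0,\dots,d_i$ be telescopic, with $i\ge1$. Let $u_j$ be $y$-monic of degree $d_j$ for $0\le j\le i$, and assume $J(u_0,u_1)\ne0$. Let $Q_1,\dots,Q_i$ be as in (4.1), and suppose that*
$$Q_j(u)=c_ju_{j+1},\qquad c_j\in k^\times\qquad(1\le j<i).$$
*Put $v=Q_i(u)$. For every $l$ with $p\nmid d_l/e_i$, we have $J(u_l,v)\neq0$ and*
$$\deg J(u_l,v)=\kappa_i+d_l+\deg J(u_0,u_1). \tag{4.2}$$
*Consequently $v\ne0$ and $\deg v\ge\kappa_i+2$.*

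*Proof.* Put $R_j=Q_j-c_jU_{j+1}$ for $j<i$, and $R_i=Q_i$. The top-degree terms cancel in $Q_j(u)$, so $d_{j+1}<n_jd_j$ for $j<i$. Thus each $R_j$ is the binomial in (4.1) plus terms of lower weight.

Let $M$ be the $i\times(i+1)$ matrix with entries $(\partial R_j/\partial U_l)(u)$. Write $\rho_1,\dots,\rho_i$ for its rows and $M_l$ for the minor omitting column $l$, where $0\le l\le i$.

*Step 1: the minors.* Define an integer matrix $\beta$ by
$$\beta_{jl}=-a_{jl}\ \ (l<j),\qquad \beta_{jj}=n_j,\qquad \beta_{jl}=0\ \ (l>j).$$
The $(j,l)$ entry of $M$ is $\beta_{jl}y^{n_jd_j-d_l}$ plus terms of degree less than $n_jd_j-d_l$. If this exponent is negative, both the entry and $\beta_{jl}$ are zero.

Over $\mathbb Z$, the minor of $\beta$ omitting column $0$ is $n_1\cdots n_i=d_0/e_i$. So $\beta$ has rank $i$ over $\mathbb Q$, and its kernel is spanned by $(d_0,\dots,d_i)$. The vector of signed maximal minors also lies in this kernel. The minor omitting column $l$ is therefore $\pm d_l/e_i$. Since $\sum_jn_jd_j-\sum_{m\ne l}d_m=\kappa_i+d_l$, we obtain
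$$M_l=\pm\frac{d_l}{e_i}\,y^{\kappa_i+d_l}+(\text{terms of lower degree}). \tag{4.3}$$

*Step 2: a Jacobian identity.* Let $K=k(y,z)$. Let $\pi:K^{i+1}\to K^2$ be the linear map sending the standard basis vector $\varepsilon_l$ to the gradient $\nabla u_l$. By the chain rule, $\pi\rho_j=0$ for $j<i$, and $\pi\rho_i=\nabla v$.

Consider the alternating bilinear forms
$$\omega_1(\xi,\eta)=\det(\rho_1,\dots,\rho_{i-1},\xi,\eta),\qquad \omega_2(\xi,\eta)=\det(\pi\xi,\pi\eta).$$
Columns $2,\dots,i$ of the first $i-1$ rows of $M$ form a triangular matrix with diagonal entries $-c_j$. Hence these rows are independent, and
$$\omega_1(\varepsilon_0,\varepsilon_1)=\pm c_1\cdots c_{i-1}\ne0.$$
Both forms descend to the two-dimensional space $K^{i+1}/\langle\rho_1,\dots,\rho_{i-1}\rangle$, so they are proportional. Comparing their values at $(\varepsilon_0,\varepsilon_1)$ and at $(\varepsilon_l,\rho_i)$ gives
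$$c_1\cdots c_{i-1}\,J(u_l,v)=\pm M_l\,J(u_0,u_1).$$
Together with (4.3), this proves (4.2).

The integers $d_l/e_i$ have greatest common divisor $1$, so at least one is prime to $p$. For that $l$ we have $J(u_l,v)\neq0$ and $\deg J(u_l,v)\le d_l+\deg v-2$. The last assertion follows. ∎

A monomial $\prod U_j^{a_j}$, or its value $\prod u_j^{a_j}$, is *standard* if $a_j<n_j$ whenever $n_j$ is defined. In the next proposition, the exponents of $u_0$ and $u_{s+1}$ are thus arbitrary nonnegative integers.

**Proposition 4.2.** *Let $f$ be $y$-monic of positive degree, let $g\in k[y,z]$ satisfy $J(f,g)\neq0$, and put $A=k[f,g]$. There are $s\ge0$ and $u_0=f,u_1,\dots,u_{s+1}\in A$, all with leading coefficient $1$, such that:*

*(a) $A=k[u_0,u_1]$ and $J(u_0,u_1)\ne0$.*

*(b) The elements $u_0,\dots,u_s$ are $y$-monic, their degrees $d_0,\dots,d_s$ are telescopic, and $z$ divides $\mathrm{LM}(u_{s+1})$.*

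*(c) For $1\le j\le s$ we have $Q_j(u)=c_ju_{j+1}$, where $c_j\in k^\times$, $Q_j$ is as in (4.1), and $Q_j-U_j^{n_j}$ is a linear combination of standard monomials.*

*(d) $\deg u_{j+1}\ge\kappa_j+2$ for $0\le j\le s$.*

*(e) The standard monomials in $u_0,\dots,u_{s+1}$ have distinct leading monomials and form a $k$-basis of $A$.*

*Proof.* Suppose that $y$-monic $u_0,\dots,u_i$ with telescopic degrees have been constructed. If $i=0$, put $w=g$. If $i\ge1$, take the normal form $n_id_i=\sum_{l<i}a_{il}d_l$, whose coefficients are nonnegative, and put
$$w=u_i^{n_i}-\prod_{l<i}u_l^{a_{il}}.$$
In the latter case $\deg w<n_id_i$.

As long as $w\neq0$ and $\mathrm{LM}(w)=y^d$ with $d\in\Gamma_i$, cancel the leading term by subtracting a scalar multiple of the standard monomial of degree $d$ in $u_0,\dots,u_i$. Each step lowers the degree. Let $v$ be the final remainder.

We claim that $v\ne0$ and $\deg v\ge\kappa_i+2$. For $i\ge1$ we have $v=Q_i(u)$ with $Q_i$ as in (c), so this is Lemma 4.1. For $i=0$ we have $v\in g+k[f]$. Then $A=k[f,v]$ and $J(f,v)=J(f,g)\ne0$, so $\deg v\ge2-d_0=\kappa_0+2$.

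Let $u_{i+1}$ be $v$ divided by its leading coefficient. If $z$ divides $\mathrm{LM}(v)$, put $s=i$ and stop.

Otherwise $u_{i+1}$ is $y$-monic of some degree $d_{i+1}\notin\Gamma_i$, and in particular $d_{i+1}>0$. Since $d_{i+1}>\kappa_i$, Lemma 3.1(b) shows that $e_i\nmid d_{i+1}$. Hence $n_{i+1}\ge2$. The integer $n_{i+1}d_{i+1}$ is a multiple of $e_i$ exceeding $\kappa_i$, so it lies in $\Gamma_i$. The extended sequence is therefore telescopic.

The positive integers $e_i$ strictly decrease, so the process stops. This proves (a)–(d).

The leading monomial of a standard monomial determines the exponent of $u_{s+1}$ through its power of $z$. It then determines the other exponents by Lemma 3.1(a). So the leading monomials are distinct, and it remains to prove spanning.

Give $U_0$ *height* $0$, and give $U_j$ height $n_1\cdots n_{j-1}$ for $1\le j\le s+1$. A standard monomial in $U_0,\dots,U_j$, with $j\le s$, has height at most $n_1\cdots n_j-1$. In a nonstandard monomial, make the replacement
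$$U_j^{n_j}\ \longmapsto\ c_jU_{j+1}-(Q_j-U_j^{n_j}). \tag{4.4}$$
This does not change its value at $u$. Each resulting monomial either has smaller height, or has the same height and fewer factors from $U_1,\dots,U_{s+1}$. Repeated replacement therefore ends in a linear combination of standard monomials. ∎

## 5. Proof of Theorem 1

Let $A=k[y,z]^G$. Consider pairs $(f,g)$ generating $A$ such that $J(f,g)\ne0$ and $f$ is $y$-monic of degree a power of $p$ (possibly $1$). Proposition 2.1 provides such a pair. Choose one with $d_0=\deg f$ minimal, so that $d_0\le|E|\le|G|$. Apply Proposition 4.2 to it. All $e_j$ and $n_j$ are then powers of $p$.

The invariant $\prod_{\sigma\in G}\sigma z$ has leading monomial $z^{|G|}$. By Proposition 4.2(e), this forces $\mathrm{LM}(u_{s+1})=z^N$ for some $N\geq1$.

### Generators and relations

Setting $x=1$ identifies the degree $d$ part of $S^G$ with $\{u\in A:\deg u\le d\}$. The standard monomials have distinct leading monomials and the order is graded. Hence those of degree at most $d$ form a basis of this space.

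Let $\hat u_j=x^{\deg u_j}u_j(y/x,z/x)$. It follows that $S^G$ has the basis
$$x^a\hat u_0^{a_0}\cdots\hat u_{s+1}^{a_{s+1}},\qquad a,a_0,a_{s+1}\ge0,\quad 0\le a_j<n_j\ \ (1\le j\le s). \tag{5.1}$$
Since $\mathrm{LM}(\hat u_j)=\mathrm{LM}(u_j)$, these elements have distinct leading monomials. This proves part 1.

Give a new variable $X$ weight $1$, and give $U_{s+1}$ weight $N$. For $1\le j\le s$ we have $\deg u_{j+1}<n_jd_j$. Use $X$ to homogenise $Q_j-c_jU_{j+1}$ to a polynomial $\hat R_j$ of weight $n_jd_j$. We obtain a surjection
$$k[X,U_0,\dots,U_{s+1}]/(\hat R_1,\dots,\hat R_s)\longrightarrow S^G. \tag{5.2}$$
The homogenised rule (4.4), with $X$ of height $0$, shows that the source is spanned by the products of powers of $X$ with standard monomials. These map bijectively to the basis (5.1), so (5.2) is an isomorphism.

Thus the three-dimensional ring $S^G$ has a presentation with $s+3$ generators and $s$ relations. It is a complete intersection.

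### The bound on $s$

By (5.1), the Hilbert series of $S^G$ is
$$\mathcal H(\tau)=\frac1{(1-\tau)(1-\tau^{d_0})(1-\tau^N)}\prod_{j=1}^s\frac{1-\tau^{n_jd_j}}{1-\tau^{d_j}}.$$
For every finite subgroup of $GL_3(k)$, the function $(1-\tau)^3\mathcal H(\tau)$ tends to $1/|G|$ as $\tau\to1$ [B, §2.4]. Since $n_1\cdots n_s=d_0/e_s$, this gives
$$e_sN=|G|=p^r. \tag{5.3}$$
If $s=0$, all assertions of the theorem now follow. Assume $s\ge1$.

We have $d_0\nmid d_1$ because $n_1\ge2$. We also have $d_1\nmid d_0$, since otherwise the pair $(u_1,u_0)$ would contradict the minimality of $d_0$. Hence $\{d_0,d_1\}=\{ae_1,be_1\}$ with $2\le a<b$, and
$$\kappa_1=e_1(ab-a-b)\ge e_1(b-2)\ge e_1. \tag{5.4}$$

For $1\le j<s$, Proposition 4.2(d) gives
$$\kappa_{j+1}=\kappa_j+(n_{j+1}-1)d_{j+1}\ge n_{j+1}\kappa_j.$$
Equivalently, $e_{j+1}\kappa_{j+1}\ge e_j\kappa_j$. It also gives $N\ge\kappa_s+2$. Therefore
$$p^r=e_sN\ \ge\ e_s\kappa_s+2\ \ge\ e_1\kappa_1+2\ >\ e_1^2. \tag{5.5}$$
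But $e_1\ge n_2\cdots n_s\ge p^{s-1}$. Hence $r\ge2s-1$, that is, $s\le\lceil r/2\rceil$. This completes part 2.

### The degree bound

We know that $d_0\le|G|$ and $N\le|G|$. The $\kappa_j$ increase with $j$, and $\kappa_1>0$. So
$$d_j<\kappa_j\le\kappa_s<N\qquad(2\le j\le s). \tag{5.6}$$
Since $\kappa_1\ge e_1$, we have $(e_1-1)(\kappa_1-2)\ge0$. With (5.4) and (5.5), this gives
$$d_1\le be_1\le\kappa_1+2e_1\le e_1\kappa_1+2\le|G|.$$
This proves part 3.

### Minimality

Let $p$ be odd. It suffices to show that no $\hat R_j$ has a linear term. Every term outside the binomial in (4.1) is divisible by $X$ and has weight at least $2$, so it is not linear. It remains to exclude $n_jd_j=d_l$ with $l<j$.

For $j=1$ this is excluded by $d_1\nmid d_0$. For $j\ge2$ we have $n_jd_j\ge3d_j>3\kappa_{j-1}$. If $2\le l<j$, then $\kappa_{j-1}>d_l$ by (5.6). If $l\le1$, then (5.4) and $b\ge3$ give
$$3\kappa_{j-1}\ge3e_1(b-2)\ge be_1\ge d_l.$$
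In both cases $n_jd_j>d_l$. This proves part 4. ∎

## 6. Proof of Theorem 2

Since $\Delta_0\ne0$, the $\alpha_j$ are linearly independent over $\mathbb F_p$. So the representation is faithful, and $H$ is trivial in Proposition 2.1.

Keep the notation of Section 5. Then $\Gamma_s$ is the set of degrees of $y$-monic invariants. Let $\Gamma^*$ be the monoid generated by $d_0^*,\dots,d_t^*$. We show that $\Gamma_s=\Gamma^*$.

### Step 1: additive invariants

Put $\delta=y^2-z$. Then $\sigma_jy=y+\alpha_j$ and $\sigma_j\delta=\delta-\gamma_j$. Hence a combination $\sum A_iy^{p^i}+\sum B_i\delta^{p^i}$ with $A_i,B_i\in k$ is invariant exactly when
$$\sum_iA_i\alpha_j^{p^i}-\sum_iB_i\gamma_j^{p^i}=0\qquad(1\le j\le r).$$

For $0\le m\le\lfloor r/2\rfloor$, let $L_m$ be the span of the $y^{p^i}$ with $i<r-m$ and the $\delta^{p^i}$ with $i<m$. Since $\Delta_m\ne0$, there are invariants
$$\varphi_m\in y^{p^{r-m}}+L_m,\qquad \psi_m\in\delta^{p^m}+L_m.$$
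If $m\ge1$, the coefficient of $\delta^{p^{m-1}}$ in $\varphi_m$ is nonzero. Otherwise $\varphi_m$ would give a linear dependence among the rows defining $\Delta_{m-1}$.

For $m=\lfloor r/2\rfloor$, the invariant $\varphi_m$ is $y$-monic of degree $p^t=d_0^*$. If $r$ is odd, then for the same $m$ the invariant $\psi_m$ is $y$-monic of degree $2p^{t-1}=d_1^*$.

### Step 2: resultants

Fix $m$ with $1\le m\le\lfloor r/2\rfloor$, and put $q=p^m$ and $n=p^{r-2m}$. Write
$$\varphi_m=\Theta(y^q)+\lambda,\qquad \psi_m=\delta^q+\Xi(y^q)+\mu.$$
Here $\Theta,\Xi\in k[T]$ are additive, $\Theta$ is monic of degree $n$, and $\deg\Xi<n$. The polynomials $\lambda,\mu$ are combinations of the $y^{p^i}$ and $\delta^{p^i}$ with $i<m$. Both have degree less than $q$, because $p\ge3$. By Step 1, $\mathrm{LM}(\lambda)=y^{2p^{m-1}}$.

Define the invariant
$$v_m=\operatorname{Res}_T\bigl(\Theta(T)-\varphi_m,\ T^2+\Xi(T)-\psi_m\bigr)\in k[\varphi_m,\psi_m]. \tag{6.1}$$
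Let $\eta_1,\dots,\eta_n$ be the roots of $\Theta(T)-\lambda$, with multiplicity, in an algebraic closure of $k(y,z)$. By additivity, the roots of $\Theta(T)-\varphi_m$ are the $y^q+\eta_i$. Since $\delta^q=y^{2q}-z^q$, we get
$$v_m=\prod_{i=1}^n\bigl(2y^q\eta_i+\eta_i^2+\Xi(\eta_i)+z^q-\mu\bigr).$$

Extend the valuation $-\deg$ to the algebraic closure. The equation $\Theta(\eta_i)=\lambda$ forces $\deg\eta_i>0$, and then $n\deg\eta_i=\deg\lambda<q$. In each factor, the term $2y^q\eta_i$ therefore has strictly larger degree than all the other terms. Since $\prod\eta_i=\pm\lambda$, it follows that
$$v_m=\pm2^ny^{qn}\lambda+(\text{terms of lower degree}),\qquad \mathrm{LM}(v_m)=y^{p^{r-m}+2p^{m-1}}.$$
Taking $m=t-j+1$ gives every $d_j^*$ not obtained in Step 1. Hence $\Gamma^*\subseteq\Gamma_s$.

### Step 3: equality of the monoids

Use stars for the quantities of Section 3 attached to the sequence (1.3). Then $e_j^*=p^{t-j}$ and $n_j^*=p$, and induction on $j$ gives
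$$\kappa_j^*=p^{r-t+j}-2p^{t-j}\qquad(1\le j\le t).$$
In particular $d_j^*>\kappa_{j-1}^*$ for $1\le j\le t$. By Lemma 3.1(b) and induction, the sequence is telescopic. It has $e_t^*=1$ and $\kappa_t^*=p^r-2$.

The inclusion $\Gamma^*\subseteq\Gamma_s$ gives $e_s=1$, so $N=p^r$ by (5.3). No invariant is $y$-monic of degree $1$, so $d_0>1$ and $s\ge1$. We now compute $\kappa_s$.

The orbit product $\mathcal N=\prod_\sigma\sigma z$ has leading term $z^N$. Its top-degree form is
$$\prod_{a\in E}(z+2ay)=F_{2yE}(z),$$
whose $z$-derivative is a nonzero scalar multiple of $y^{N-1}$. By Proposition 4.2(e), $\mathcal N-u_{s+1}$ is a combination of standard monomials in $u_0,\dots,u_s$ of degree at most $N$. Its degree $N$ part is thus a scalar multiple of $y^N$. So the top-degree form of $u_{s+1}$ has the same $z$-derivative as that of $\mathcal N$.

Choose $l\le s$ with $p\nmid d_l$. The Jacobian of the top-degree forms of $u_l$ and $u_{s+1}$ is then nonzero, so
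$$\deg J(u_l,u_{s+1})=d_l+N-2.$$
The generators from Proposition 2.1 lie in $k[u_0,u_1]$ and have Jacobian $D_E\in k^\times$. By the chain rule, $J(u_0,u_1)$ divides $D_E$ and is therefore constant. Now (4.2) gives
$$\kappa_s=N-2=p^r-2=\kappa_t^*.$$

Suppose $d\in\Gamma_s\setminus\Gamma^*$. By Lemma 3.1(b), $\kappa_s-d\in\Gamma^*\subseteq\Gamma_s$. Then $\kappa_s\in\Gamma_s$, contradicting the same lemma. Hence $\Gamma_s=\Gamma^*$.

It follows that $x$, together with the homogenisations of $\mathcal N$ and of the invariants of degrees $d_j^*$ from Steps 1 and 2, is a SAGBI basis of $S^G$.

### Step 4: embedding dimension and relations

The $d_j^*$ increase with $j$, except that for odd $r$ we have $d_1^*<d_0^*<d_2^*<\cdots$ and $d_1^*\nmid d_0^*$. Also $e_{j-1}^*\nmid d_j^*$ for $j\ge1$. So no $d_j^*$ lies in the monoid generated by the others, and $\Gamma^*$ needs $t+1$ generators. Thus $s\ge t$. Theorem 1 now gives $s=t$, and its part 4 shows that the embedding dimension is $t+3$.

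For $1\le j\le t$, choose any monomial $V_j$ in $U_0,\dots,U_{j-1}$ of weight $pd_j^*$, where $U_l$ has weight $d_l^*$. The binomials $U_j^p-V_j$ reduce every monomial to a standard one. By Lemma 3.1(a), they generate all relations among the leading monomials of our SAGBI basis. The subductions of such a generating set of binomials generate all relations among the basis elements ([RS]; see also [HT, Theorem 2.1]). The binomials specified in Conjecture B, listed in [HT, §1], are of this form.

Finally, for the generic representation the terms in the Leibniz expansion of $\Delta_m$ are distinct monomials in the $\alpha_j,\gamma_j$. So every $\Delta_m$ is nonzero, and Conjecture B follows. ∎
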